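\documentclass[11pt,a4paper]{amsart}

\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}(X)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks

\begin{document}

\title{Commutative semigroups of binary relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

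\subjclass[2020]{Primary 20M20, 20M14; Secondary 15B34, 05D05, 60F10}

\begin{abstract}
Cain, Malheiro and Paulista showed that the largest commutative nilpotent semigroups of transformations of a finite set are null. We consider arbitrary commutative subsemigroups of the semigroup $\mathcal{B}(X)$ of all binary relations on a set $X$ with $n$ elements, that is, of the semigroup of $n\times n$ Boolean matrices. We prove that, for all sufficiently large $n$, those of maximum order are exactly the largest null subsemigroups with the empty relation and the identity adjoined. Their order is $2^{n^2-\rho n+o(n)}$, where $\rho=1.4251\ldots$ is an explicit constant defined by the normal distribution, and they are governed, up to a small error, by the majority rule. This is a Boolean counterpart of Schur's theorem on commuting matrices. The proof combines algebraic arguments with a new large deviation inequality for the rows and columns of a random matrix.
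\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is commutativity in $\B$, the semigroup of all binary relations on a set $X$ with $n$ elements. We ask how large a commutative subsemigroup of $\B$ can be and what the largest ones look like. For all sufficiently large $n$ we prove that they are precisely the semigroups $N\cup\{\emptyset,\id\}$, where $N$ is a null subsemigroup of maximum order, and we show that this order is
\begin{equation}\label{eq:main}
2^{n^2-\rho n+o(n)},\qquad \rho=\min_{t\in\R}\frac{t^2-2\ln\Phi(t)}{\ln 2}=1.4251\ldots,
\end{equation}
where $\Phi$ is the standard normal distribution function. Each such $N$ consists of all relations whose rows lie in a certain family $R$ of subsets of $X$ and whose columns meet every member of $R$. The family $R$ differs in only $o(2^n)$ sets from the family of sets with more than $n/2$ elements.

The question has a long history in semigroups contained in $\B$. Burns and Goldsmith \cite{BG89} answered it for the symmetric group, and Ara\'ujo, Bentz and Konieczny \cite{ABK15} for the symmetric inverse semigroup, where for $n\geqslant10$ the answer is a null semigroup with an identity adjoined. In the full transformation semigroup, Cameron et al.\ \cite{CEF23} found the largest null subsemigroups, and Cain, Malheiro and Paulista \cite{CMP24} proved that these are also the largest commutative nilpotent subsemigroups. Paulista \cite{Pau25} went on to treat commutative subsemigroups with a unique idempotent, and all commutative subsemigroups when $n\leqslant6$. Our starting point is the strategy of \cite{CMP24}, which is to compare a commutative semigroup with a null one. We obtain the analogue of its main theorem for $\B$ as a corollary.

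For $\B$ itself, Butler and Krabill \cite{BK74} showed that the $2^n$ circulant relations form a maximal commutative subsemigroup, and Dol\v{z}an, Kokol Bukov\v{s}ek and Oblak \cite{DKO12} computed the diameter of the commuting graph. We know of no earlier work on the maximum order of a commutative, or even a null, subsemigroup. Since $\B$ is the semigroup of $n\times n$ Boolean matrices, the natural comparison is with the theorem of Schur \cite{Sch05} and Jacobson \cite{Jac44}, by which the largest commutative semigroup of $n\times n$ matrices over the field with two elements has order $2^{\lfloor n^2/4\rfloor+1}$. The Boolean answer is much larger. In fact almost all pairs of relations commute, and so the whole problem lies in the term $\rho n$.

The number $1.4251\ldots$ has appeared in coding theory. Ordentlich, Parvaresh and Roth \cite{OPR12} found it when counting the $0$--$1$ matrices whose row and column sums are all at most $n/2$. Thus the count behind the lower bound in \eqref{eq:main} is theirs, with a better error term; we include a short proof of what we need. What is new is the upper bound, together with the structure of the extremal semigroups.

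Several general ideas are borrowed. The lower bound uses Lindeberg's replacement method (see \cite{Cha06}). The upper bound reduces a large deviation probability to a variational problem, as in the theory of nonlinear large deviations \cite{CD16}. The functional was suggested by the Bethe approximation (see \cite{YFW05}), and the reduction uses an energy increment of the kind found in \cite{FK99}. Passing from an approximate to an exact description is the stability method of Simonovits \cite{Sim68}.

The plan of the paper is as follows. Section~\ref{sec:prelim} contains notation and standard tools. In Section~\ref{sec:null} we estimate the order of the null semigroups defined by conditions on rows and columns, and show that the majority rule is asymptotically optimal. In Section~\ref{sec:comm} we pass to arbitrary commutative subsemigroups and prove the results described above.

\section{Preliminaries}\label{sec:prelim}

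Throughout, $X=\{1,\ldots,n\}$. The empty, identity and universal relations on $X$ are denoted by $\emptyset$, $\id$ and $\omega$. A semigroup $S$ with a zero $0$ is \emph{nilpotent} if $S^m=\{0\}$ for some $m$, and \emph{null} if $S^2=\{0\}$.

The \emph{rows} and \emph{columns} of $\alpha\in\B$ are the sets $\alpha_{i*}=\{j:(i,j)\in\alpha\}$ and $\alpha_{*j}=\{i:(i,j)\in\alpha\}$. Together they are its $2n$ \emph{lines}. Composition is given by
\[
(i,j)\in\alpha\beta\iff\alpha_{i*}\cap\beta_{*j}\neq\emptyset .
\]
We identify a subset $x$ of $X$ with the vector in $\Omega=\{-1,1\}^n$ that is $1$ exactly on $x$, so that $-x$ is the complement of $x$. In the same way, a relation is a matrix with entries $\pm1$. The uniform probability measure on $\Omega$ is $\mu$. The letter $A$ denotes a uniformly random relation, and $x$ is uniformly random in $\Omega$ when it occurs under an expectation. For real vectors and matrices, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the entrywise Euclidean inner product and norm.

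A family $R\subseteq\Omega$ is an \emph{up-set} if it is closed under taking supersets. In that case the sets meeting every member of $R$ form the up-set $R^\perp=\{y:-y\notin R\}$, and $\mu(R)+\mu(R^\perp)=1$. The \emph{majority family} is the up-set
\[
H=\{x\subseteq X:|x|>n/2\}.
\]

\begin{definition}
Let $R,C\subseteq\Omega$. A line of a relation \emph{fails} for $(R,C)$ if it is a row not in $R$ or a column not in $C$. Let $N(R,C)$ be the set of relations with no failing line. Let $p_k(R,C)$ be the probability that at most $k$ lines of $A$ fail, and put $p(R,C)=p_0(R,C)=|N(R,C)|/2^{n^2}$.
\end{definition}

If $R$ and $C$ are non-empty up-sets with $C\subseteq R^\perp$, then $N(R,C)$ is a null semigroup with zero $\omega$.

\begin{example}
Let $R=C$ be the family of sets containing $1$. Then $N(R,C)$ consists of the relations whose first row and first column equal $X$, and it has order $2^{n^2-2n+1}$. Since $H\subseteq H^\perp$, the set $N(H,H)$ is also a null semigroup. When $n=3$ its members are the complements of the partial injective maps, so it has order $34$, whereas the first semigroup has order $16$.
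\end{example}

Asymptotic statements refer to sequences of objects in which $n\to\infty$ through some infinite set of integers. As the sequences are arbitrary, the estimates are uniform in any further choices, such as the choice of a row. We write $R\approx H$ if $\mu(R\mathbin\triangle H)\to0$. For an up-set $R$, this implies $R^\perp\approx H$.

We use three standard facts.
\begin{enumerate}
\item \emph{Harris's inequality} \cite{Har60}: if $\mathcal{E}$ and $\mathcal{F}$ are increasing events in finitely many independent signs, then $\Pr(\mathcal{E}\cap\mathcal{F})\geqslant\Pr(\mathcal{E})\Pr(\mathcal{F})$.
\item For $\lambda\in\R^n$ we have $\E e^{\ip{\lambda}{x}}\leqslant e^{\|\lambda\|^2/2}$. It follows that $\E e^{\ip{\lambda}{x}^2/4}\leqslant\sqrt2$ when $\|\lambda\|=1$, and that $\mu\{x:|x|<n/3\}\leqslant e^{-n/18}$.
\item \emph{The central limit theorem}: if the largest absolute value of an entry of $\lambda,\lambda'\in\R^n$ tends to $0$ and their Gram matrix converges, then $(\ip{\lambda}{x},\ip{\lambda'}{x})$ converges in distribution to the centred normal vector whose covariance is the limit matrix.
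\end{enumerate}

The first of these shows that a few failing lines make little difference.

\begin{lemma}\label{lem:fail}
Let $R$ and $C$ be up-sets of measure at least $1/5$. Given $l$ lines, the probability that none of the other lines of $A$ fails is at most $5^l\,p(R,C)$. Hence $p_k(R,C)\leqslant e^{o(n)}p(R,C)$ if $k=o(n)$.
\end{lemma}

\begin{proof}
For each line, not failing is an increasing event of probability at least $1/5$. Apply Harris's inequality $l$ times, and note that $\sum_{l\leqslant k}\binom{2n}{l}5^l=e^{o(n)}$.
\end{proof}

The function $\ln\Phi$ is strictly concave. Thus $t^2-2\ln\Phi(t)$ has a unique minimum point $\tau=0.5060\ldots$, which satisfies $\tau=\Phi'(\tau)/\Phi(\tau)$. Put
\[
\kappa=\tau^2-2\ln\Phi(\tau)=\rho\ln2=0.9878\ldots,\qquad \sigma_n=2^{n^2}e^{-\kappa n}=2^{n^2-\rho n}.
\]
The function $\chi(s)=\ln\Phi(\tau)+\tau s-\ln\Phi(\tau+s)$ is convex and non-negative, and it vanishes only at $0$. For all real $a$ and $t$,
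\begin{equation}\label{eq:gauss}
\ln\Phi(a+t)-\tfrac12t^2=-\tfrac12\kappa+\tau a-\tfrac12(t-\tau)^2-\chi(a+t-\tau).
\end{equation}

\section{Large null subsemigroups of $\B$}\label{sec:null}

In this section we show that $N(H,H)$ has order $\sigma_ne^{o(n)}$, that no semigroup $N(R,R^\perp)$ is exponentially larger, and that only families close to $H$ can match it. We start with the lower bound, of which a sharper form is in \cite{OPR12}.

\begin{proposition}\label{prop:lower}
We have $p(H,H)\geqslant e^{-\kappa n-o(n)}$.
\end{proposition}

\begin{proof}
Fix $0<\eps<\tau$ and $K>0$. For a real $n\times n$ matrix, let $r_i$ and $c_j$ be its row and column sums divided by $\sqrt n$.

First consider a matrix $G$ of independent standard normal variables. The $r_i$ are independent and standard normal, and so are the $c_j$. The two sequences have the same average $g$, which has variance $1/n$. Since $\operatorname{Cov}(r_i,c_j)=1/n$, the variable $g$ and the vectors $(r_i-g)_i$ and $(c_j-g)_j$ are independent. Let $q$ be the probability that $r_i-g\geqslant-2\tau-\eps$ for all $i$.

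A standard normal variable conditioned to be at least $-\tau$ has mean $\Phi'(\tau)/\Phi(\tau)=\tau$. By the law of large numbers, the event that $r_i\geqslant-\tau$ for all $i$ and $|g-\tau|\leqslant\eps$ has probability $(1-o(1))\Phi(\tau)^n$. It implies both the event defining $q$ and the independent event $g\geqslant\tau-\eps$. Hence $q\geqslant(1-o(1))\Phi(\tau)^ne^{(\tau-\eps)^2n/2}$, and
\[
\Pr(r_i,c_j\geqslant\eps\text{ for all }i,j)\geqslant q^2\Pr(g\geqslant2\tau+2\eps)\geqslant e^{-(\kappa+4\eps)n-o(n)}.
\]

Now choose a smooth function $F:\R\to[-K,0]$ equal to $-K$ on $(-\infty,0]$ and to $0$ on $[\eps,\infty)$. Let $w=\exp(\sum_iF(r_i)+\sum_jF(c_j))$. If only one entry of the matrix varies, then $w$ changes by a factor of at most $e^{2K}$, and its third derivative is $O(n^{-3/2})\,w$. A random sign and a standard normal variable have the same first two moments. So, by Taylor's theorem, replacing one by the other in a single entry multiplies $\E w$ by $1+O(n^{-3/2})$. After $n^2$ replacements we obtain $\E w(A)\geqslant e^{-O(\sqrt n)}\E w(G)\geqslant e^{-(\kappa+4\eps)n-o(n)}$.

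On the other hand, $w(A)\leqslant e^{-Kl}$ when $l$ lines of $A$ fail for $(H,H)$. Lemma~\ref{lem:fail} gives $\E w(A)\leqslant(1+5e^{-K})^{2n}p(H,H)$. Since $\eps$ and $K$ are arbitrary, the result follows.
\end{proof}

For the upper bound we reveal $A$ one entry at a time. We encode the conditions on rows and columns as betting strategies, and show that playing them all together makes a large profit whenever $A\in N(R,C)$. For $R\subseteq\Omega$ and $\lambda\in\R^n$, write
\[
Z_R(\lambda)=\E\bigl[1_R(x)e^{\ip{\lambda}{x}}\bigr].
\]

\begin{definition}
A \emph{strategy} of norm at most $K$ is a map $u:\Omega\to(-1,1)^n$ such that $u_j(x)$ depends only on $x_1,\ldots,x_{j-1}$, and $\|u(x)\|\leqslant K$ for all $x$.
\end{definition}

\begin{lemma}\label{lem:strategy}
For all $b,\eps>0$ there exists $K$ with the following property. If $\mu(R)\geqslant1/5$ and $\|\lambda\|\leqslant b$, then there are a strategy $u$ of norm at most $K$ and a function $\ell:\Omega\to[0,\infty)$ such that $\E e^{6\ell(x)/\eps}\leqslant2$ and
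\[
\sum_{j}\ln(1+u_j(x)x_j)\geqslant\ip{\lambda}{x}-\ln Z_R(\lambda)-\ell(x)\qquad\text{for all }x\in R.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\mu(R)^2\leqslant Z_R(\lambda)\,\E e^{-\ip{\lambda}{x}}$. Hence $Z_R(\lambda)\geqslant1/c$, where $c=25e^{b^2/2}$. For $T>1$ put
\[
f(x)=\min\bigl\{T,\max\{1/T,\,1_R(x)e^{\ip{\lambda}{x}}\}\bigr\},\qquad f_j=\E[f\mid x_1,\ldots,x_j].
\]
Then $\ln f_0\leqslant\ln Z_R(\lambda)+c/T$. We can write $f_j=f_{j-1}(1+u'_jx_j)$, where $u'_j\in(-1,1)$ depends only on $x_1,\ldots,x_{j-1}$. Moreover,
\[
\E\|u'\|^2\leqslant T^2\sum_j\E(f_j-f_{j-1})^2\leqslant T^4 .
\]
So $Y=\{x:\|u'(x)\|>K\}$ has measure at most $T^4/K^2$.

Let $u_j=u_j'$ if $(u'_1)^2+\cdots+(u'_j)^2\leqslant K^2$, and $u_j=0$ otherwise. This is a strategy of norm at most $K$. The product $f_0\prod_j(1+u_jx_j)$ always lies in $[1/T,T]$, and it equals $f(x)$ when $x\notin Y$. The required inequality therefore holds with
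\[
\ell(x)=(\ip{\lambda}{x}-\ln T)_++2(\ln T)1_Y(x)+c/T .
\]
With $s=6/\eps$, the Cauchy--Schwarz inequality gives
\[
(\E e^{s\ell})^2\leqslant(1+T^{-2s}e^{2s^2b^2})(1+T^{4s+4}K^{-2})e^{2sc/T}.
\]
This is at most $4$ if first $T$ and then $K$ are chosen large enough.
\end{proof}

Rows and columns share their entries, so their strategies interact. The next two lemmata control this interaction, with error probabilities well below $e^{-\kappa n}$.

\begin{lemma}\label{lem:weak}
For all $K,\gamma>0$ there exists $\eta>0$ with the following property. Let $\xi_1,\ldots,\xi_n$ be independent random variables. Let $z_j\in\R^n$ be a function of $\xi_j$, and let $a_j\in\R^n$ be a function of $\xi_1,\ldots,\xi_{j-1}$. Suppose that $\|z_j\|\leqslant K$ and $\sum_j\|a_j\|^2\leqslant K^2n$ always hold, and that $\E\ip{a}{z_j}^2\leqslant\eta\|a\|^2$ for every fixed $a\in\R^n$. Then
\[
\Pr\Bigl(\sum_j|\ip{a_j}{z_j}|>\gamma n\Bigr)\leqslant e^{-5n}.
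\]
\end{lemma}

\begin{proof}
Put $T=2K^3/\gamma$. The terms with $\|a_j\|>T$ add up to at most $K\sum_j\|a_j\|^2/T\leqslant\gamma n/2$. Let $Y_j=|\ip{a_j}{z_j}|$ if $\|a_j\|\leqslant T$, and $Y_j=0$ otherwise. Then $0\leqslant Y_j\leqslant KT$, and the mean of $Y_j$ given $\xi_1,\ldots,\xi_{j-1}$ is at most $T\sqrt\eta$. Let $s=12/\gamma$. By convexity, the conditional mean of $e^{sY_j}$ is at most $1+e^{sKT}\sqrt\eta/K$, which is at most $2$ for small $\eta$. Hence $\Pr(\sum_jY_j>\gamma n/2)\leqslant2^ne^{-6n}\leqslant e^{-5n}$.
\end{proof}

A \emph{$\delta$-partition} is a partition $\cP$ of $X$ whose parts have at least $\delta n$ elements each. Let $\Pi_\cP$ be the orthogonal projection of $\R^n$ that averages over each part. For a real matrix $M$, put $M_\cP=\Pi_\cP M\Pi_\cP$.

Suppose that strategies $u^1,\ldots,u^n$ and $v^1,\ldots,v^n$ of norm at most $K$ are assigned to the rows and to the columns. Define random matrices $U$ and $V$ by
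\begin{equation}\label{eq:UV}
U_{i*}=u^i(A_{i*}),\qquad V_{*j}=v^j(A_{*j}).
\end{equation}
Then $\|U\|,\|V\|\leqslant K\sqrt n$. The entry $U_{ij}$ depends only on the entries of $A$ to the left of $(i,j)$, and $V_{ij}$ only on those above it.

\begin{lemma}\label{lem:interaction}
For all $K,m,\delta,\eps>0$ there exists $\delta'>0$ such that the following holds for large $n$. Let $\cP$ be a $\delta$-partition, and let $\mathcal{U}$ be a set of at most $m$ strategies of norm at most $K$. Then there are a $\delta'$-partition $\cQ$ refining $\cP$ and an orthogonal projection $\Pi$, with image contained in that of $\Pi_\cQ$, such that for each assignment of strategies from $\mathcal{U}$ we have
\begin{equation}\label{eq:interaction}
\ip{U}{V}\leqslant\ip{\Pi U\Pi}{\Pi V\Pi}+\eps n
\end{equation}
with probability at least $1-2e^{-5n}$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $2K^2\sqrt{2\gamma}+\gamma+K\sqrt{3\gamma}\leqslant\eps$, and take $\eta$ from Lemma~\ref{lem:weak}. The positive semidefinite matrix $\Sigma=\sum_{u\in\mathcal{U}}\E[u(x)u(x)^{\mathsf T}]$ has trace at most $mK^2$. Let $e_1,\ldots,e_d$ be an orthonormal system of eigenvectors for its eigenvalues greater than $\eta/2$. Then $d\leqslant d_0=2mK^2/\eta$.

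Let $W_0$ be the set of coordinates at which some $e_k$ exceeds $\sqrt{d_0/(\gamma n)}$ in absolute value. Then $|W_0|\leqslant\gamma n$. Divide $X\setminus W_0$ into cells, each inside a part of $\cP$, on which every $e_k$ varies by at most $1/(d_0\sqrt n)$. This can be done with at most $L$ cells, where $L$ depends only on $K,m,\delta,\eps$. Put $\delta'=\min\{\delta,\gamma/(3L)\}$.

Let $W$ consist of $W_0$, of all cells with fewer than $3\delta'n$ elements, and of $\lceil\delta'n\rceil$ elements from each other cell. Then $|W|\leqslant2\gamma n$. The non-empty remainders of the cells and the sets $W\cap P$, for $P\in\cP$, form a $\delta'$-partition $\cQ$ refining $\cP$. Let $\Pi$ average over each part of $\cQ$ outside $W$ and vanish on $W$. Let $I_W$ be the projection onto the coordinates in $W$, and consider the orthogonal projection $Q=I-I_W-\Pi$. By construction $\|Qe_k\|\leqslant1/d_0$. Hence, for $u\in\mathcal{U}$ and $a\in\R^n$,
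\[
\E\ip{a}{Qu(x)}^2\leqslant\ip{\Sigma Qa}{Qa}\leqslant\frac\eta2\|a\|^2+mK^2\sum_{k=1}^d\ip{a}{Qe_k}^2\leqslant\eta\|a\|^2 .
\]

We have
\[
\ip{U}{V}-\ip{\Pi U\Pi}{\Pi V\Pi}=\ip{I_WU}{V}+\ip{\Pi U}{VI_W}+\ip{U}{QV}+\ip{\Pi UQ}{V}.
\]
The rows of $U$ and the columns of $V$ have norm at most $K$, so each of the first two terms is at most $K^2\sqrt{2\gamma}\,n$. The third is $\sum_j\ip{U_{*j}}{Qv^j(A_{*j})}$, and $U_{*j}$ depends only on the first $j-1$ columns of $A$. By Lemma~\ref{lem:weak}, it is at most $\gamma n$ outside an event of probability $e^{-5n}$.

For the fourth term put $z_i=Qu^i(A_{i*})$. If $i$ lies in a part $P$ of $\cQ$ outside $W$, put $a_i=|P|^{-1}\sum_{l\in P,\,l<i}z_l$; otherwise put $a_i=0$. Then $\|a_i\|\leqslant K$ and, summing over those parts $P$,
\[
\|\Pi UQ\|^2=\sum_P\frac1{|P|}\Bigl\|\sum_{i\in P}z_i\Bigr\|^2\leqslant\frac{K^2}{\delta'}+2\sum_i|\ip{a_i}{z_i}| .
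\]
By Lemma~\ref{lem:weak}, applied now to the rows of $A$, this is at most $3\gamma n$ outside an event of probability $e^{-5n}$. The fourth term is then at most $K\sqrt{3\gamma}\,n$, and \eqref{eq:interaction} follows.
\end{proof}

We can now bound $p(R,C)$ by an expression in which the rows and the columns are separated. For a real $n\times n$ matrix $\Lambda$, let
\[
\Psi(\Lambda)=\sum_i\bigl(\ln Z_R(\Lambda_{i*})-\|\Lambda_{i*}\|^2\bigr)+\sum_j\bigl(\ln Z_C(\Lambda_{*j})-\|\Lambda_{*j}\|^2\bigr).
\]

\begin{theorem}\label{thm:variational}
For every $\eps>0$ there exists $b$ such that the following holds for large $n$. For all $R,C\subseteq\Omega$ of measure at least $1/5$, there is a matrix $\Lambda$, with entries of absolute value at most $b/\sqrt n$, such that $\ln p(R,C)\leqslant\Psi(\Lambda)+\eps n$.
\end{theorem}

\begin{proof}
It is enough to prove this with $8\eps$ in place of $\eps$, for $\eps<1$. In this proof, ``bounded'' and $O(\cdot)$ refer to constants depending only on $\eps$. A \emph{net} of a ball is a subset that comes within $\eps\sqrt n$ of each of its points. A ball of radius $O(\sqrt n)$ in a space of bounded dimension has a net of bounded size. Note also that if $\cP$ is a $\delta$-partition and $M=M_\cP$, then no entry of $M$ exceeds $\|M\|/(\delta n)$ in absolute value.

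\emph{Step 1: a chain of partitions.} Put $h=\lceil25/\eps\rceil$ and $\cP_0=\{X\}$. Suppose that $k<h$ and that we have a $\delta_k$-partition $\cP_k$ with $1/\delta_k$ bounded. Let $\mathcal{L}_k$ be a net of bounded size, containing $0$, of the ball of radius $3\sqrt n$ in the space of matrices $\Lambda$ with $\Lambda=\Lambda_{\cP_k}$. Its members have entries $O(1/\sqrt n)$, and they have a bounded number of distinct rows and columns.

Apply Lemma~\ref{lem:strategy} to $R$ and each of these rows, and to $C$ and each of these columns. We obtain a bounded number of strategies, of norm at most some bounded $K_k$. Lemma~\ref{lem:interaction} then provides a $\delta_{k+1}$-partition $\cP_{k+1}$ refining $\cP_k$, and a projection $\Pi_k$. Let $\mathcal{G}_k$ be a net of bounded size of the ball of radius $(2K_k+5)\sqrt n$ in the space of matrices $\Gamma$ with $\Gamma=\Pi_k\Gamma\Pi_k$. Its members also have entries $O(1/\sqrt n)$. None of these objects depends on $A$.

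\emph{Step 2: exceptional events.} Each pair $(k,\Lambda)$ with $\Lambda\in\mathcal{L}_k$ assigns to row $i$ the strategy for $(R,\Lambda_{i*})$, and to column $j$ the strategy for $(C,\Lambda_{*j})$. So it determines matrices $U,V$ as in \eqref{eq:UV}, and a function $\ell$ for each line. Call $A$ \emph{ordinary} if $\|A_{\cP_h}\|^2\leqslant25n$ and if, for every such pair,
\begin{enumerate}
\item inequality \eqref{eq:interaction} holds with $\Pi=\Pi_k$;
\item the values of the functions $\ell$ on the rows of $A$ add up to at most $\eps n$, and so do their values on the columns.
\end{enumerate}
The quantity $\|A_{\cP_h}\|^2$ is a sum of boundedly many independent squares of normalized sums of signs, so $\E\exp(\|A_{\cP_h}\|^2/4)=O(1)$. The rows of $A$ are independent, and so are the columns, so each sum in (2) exceeds $\eps n$ with probability at most $2^ne^{-6n}$. Hence $A$ is ordinary with probability $1-O(e^{-5n})$.

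\emph{Step 3: the combined bet.} For $\Lambda\in\mathcal{L}_k$ and $\Gamma\in\mathcal{G}_k$, define
\begin{multline*}
Y_{k,\Lambda,\Gamma}=\prod_{i,j}(1+U_{ij}A_{ij})(1+V_{ij}A_{ij})\\
\times\exp\bigl(-\Gamma_{ij}A_{ij}-\tfrac12\Gamma_{ij}^2-U_{ij}V_{ij}+(U_{ij}+V_{ij})\tanh\Gamma_{ij}\bigr).
\end{multline*}
For $u,v\in(-1,1)$, $\gamma\in\R$ and a random sign $s$,
\begin{align*}
\E\bigl[(1+us)(1+vs)e^{-\gamma s}\bigr]&=\cosh\gamma\,\bigl(1+uv-(u+v)\tanh\gamma\bigr)\\
&\leqslant\exp\bigl(\tfrac12\gamma^2+uv-(u+v)\tanh\gamma\bigr).
\end{align*}
Revealing the entries of $A$ in lexicographic order, we conclude that $\E Y_{k,\Lambda,\Gamma}\leqslant1$.

\emph{Step 4: some bet wins.} Let $A\in N(R,C)$ be ordinary. The numbers $\|A_{\cP_k}\|^2$ form a non-decreasing sequence in $[0,25n]$, so for some $k<h$ we have
\begin{equation}\label{eq:increment}
\|A_{\cP_{k+1}}\|^2\leqslant\|A_{\cP_k}\|^2+\eps n .
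\end{equation}
Choose $\Lambda\in\mathcal{L}_k$ within $\eps\sqrt n$ of $\frac12A_{\cP_k}$, and take the corresponding $U$ and $V$. For a matrix $M$ write $\bar M=\Pi_kM\Pi_k$. Choose $\Gamma\in\mathcal{G}_k$ within $\eps\sqrt n$ of $\Gamma^*=\bar U+\bar V-\bar A$.

The entries of $\Gamma$ are $O(1/\sqrt n)$, so replacing $\tanh\Gamma_{ij}$ by $\Gamma_{ij}$ changes $\ln Y_{k,\Lambda,\Gamma}$ by $O(1)$. Also $\ip{U+V-A}{\Gamma}=\ip{\Gamma^*}{\Gamma}$, and $\ip{\Lambda}{A}=\ip{\Lambda}{A_{\cP_k}}$. By Lemma~\ref{lem:strategy} and conditions (1) and (2),
\begin{align*}
\ln Y_{k,\Lambda,\Gamma}\geqslant{}&2\ip{\Lambda}{A_{\cP_k}}-2\|\Lambda\|^2-\Psi(\Lambda)\\
&+\ip{\Gamma^*}{\Gamma}-\tfrac12\|\Gamma\|^2-\ip{\bar U}{\bar V}-3\eps n-O(1).
\end{align*}
By the choice of $\Lambda$ and $\Gamma$,
\[
2\ip{\Lambda}{A_{\cP_k}}-2\|\Lambda\|^2\geqslant\tfrac12\|A_{\cP_k}\|^2-2\eps n,\qquad
\ip{\Gamma^*}{\Gamma}-\tfrac12\|\Gamma\|^2\geqslant\tfrac12\|\Gamma^*\|^2-\tfrac12\eps n .
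\]
Furthermore,
\[
\|\Gamma^*\|^2-2\ip{\bar U}{\bar V}=\|\bar U-\bar A\|^2+\|\bar V-\bar A\|^2-\|\bar A\|^2\geqslant-\|A_{\cP_{k+1}}\|^2 .
\]
Together with \eqref{eq:increment}, these give $\ln Y_{k,\Lambda,\Gamma}\geqslant-\Psi(\Lambda)-7\eps n$ for large $n$.

There are boundedly many triples $(k,\Lambda,\Gamma)$, so Markov's inequality yields
\[
p(R,C)\leqslant O(1)\max_{k,\ \Lambda\in\mathcal{L}_k}e^{\Psi(\Lambda)+7\eps n}+O(e^{-5n}).
\]
Since $\Psi(0)\geqslant-2n\ln5>-4n$, the last term can be absorbed into the first.
\end{proof}

Each summand of $\Psi$ is, asymptotically, largest when the family is a half-space. The next lemma says this, and records the loss when it is not.

\begin{lemma}\label{lem:halfspace}
Fix $b$. Let $\mu(R)=\Phi(a)$ with $|a|\leqslant1$, let the entries of $\lambda\in\R^n$ have absolute value at most $b/\sqrt n$, and put $t=\|\lambda\|$. Define $L=\{x:\ip{\lambda}{x}>-at\}$ and
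\[
\Delta_R(\lambda)=\E\bigl[\,|e^{\ip{\lambda}{x}}-e^{-at}|\,1_{R\triangle L}(x)\bigr].
\]
Then $\ln Z_R(\lambda)-t^2\leqslant\ln\Phi(a+t)-\frac12t^2-e^{-t^2/2}\Delta_R(\lambda)+o(1)$.
\end{lemma}

\begin{proof}
With $c=e^{-at}$ we have the identity
\[
Z_R(\lambda)=c\,\Phi(a)+\E(e^{\ip{\lambda}{x}}-c)_+-\Delta_R(\lambda).
\]
Let $g$ be standard normal. By the central limit theorem and the bound $\E e^{2\ip{\lambda}{x}}\leqslant e^{2b^2}$, the middle term is $\E(e^{tg}-c)_++o(1)$. Moreover,
\[
c\,\Phi(a)+\E(e^{tg}-c)_+=\E[e^{tg}1_{g>-a}]=e^{t^2/2}\Phi(a+t).
\]
Call this number $y$. It lies between $\Phi(-1)$ and $e^{t^2/2}$, and the result follows from $\ln(y+s)\leqslant\ln y+s/y$.
\end{proof}

\begin{theorem}\label{thm:majority}
Let $R,C\subseteq\Omega$ satisfy $\mu(R)+\mu(C)\leqslant1+o(1)$. Then
\begin{enumerate}
\item $p(R,C)\leqslant e^{-\kappa n+o(n)}$;
\item if $R$ and $C$ are up-sets and $p(R,C)\geqslant e^{-\kappa n-o(n)}$, then $R\approx H$ and $C\approx H$.
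\end{enumerate}
\end{theorem}

\begin{proof}
Since $p(R,C)\leqslant\min\{\mu(R),\mu(C)\}^n$ and $\kappa<\ln5$, we may assume that both measures are at least $1/5$. Write $\mu(R)=\Phi(a)$ and $\mu(C)=\Phi(a')$. Then $|a|,|a'|\leqslant1$ for large $n$, and $a+a'\leqslant o(1)$.

Apply Theorem~\ref{thm:variational} with $\eps$ tending to $0$ so slowly that both $b/\sqrt n$ and the error term in Lemma~\ref{lem:halfspace} tend to $0$. For the resulting $\Lambda$, put $t_i=\|\Lambda_{i*}\|$ and
\[
d_i=\tfrac12(t_i-\tau)^2+\chi(a+t_i-\tau)+e^{-t_i^2/2}\Delta_R(\Lambda_{i*})\geqslant0 .
\]
Define $d'_j\geqslant0$ in the same way from $\Lambda_{*j}$, $a'$ and $C$. By Lemma~\ref{lem:halfspace} and \eqref{eq:gauss},
\[
\ln p(R,C)\leqslant-\kappa n-\sum_id_i-\sum_jd'_j+o(n).
\]
This proves (1).

Under the hypothesis of (2), both sums are $o(n)$. So there is a set $I$ of $n-o(n)$ indices on which $d_i\to0$ uniformly. For $i\in I$ we get $t_i\to\tau$, hence $a\to0$, and also $\Delta_R(\Lambda_{i*})\to0$. As $\ip{\Lambda_{i*}}{x}$ is asymptotically normal with variance $\tau^2$, it follows that
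\begin{equation}\label{eq:close}
\mu\bigl(R\mathbin\triangle\{x:\ip{\Lambda_{i*}}{x}>0\}\bigr)\to0\qquad\text{uniformly in }i\in I.
\end{equation}
By the central limit theorem, if two of these rows make an angle $\theta$, then their half-spaces differ in measure $\theta/\pi+o(1)$. Therefore all the rows $\Lambda_{i*}$ with $i\in I$ are within $o(1)$ of one of them, which we call $\lambda$. Also $\sum_{i\notin I}t_i^2\leqslant\sum_{i\notin I}(2\tau^2+4d_i)=o(n)$.

Let $\one$ be the all-ones vector. We have shown that $\|\Lambda-\one\lambda^{\mathsf T}\|^2=o(n)$. The same argument for the columns gives a vector $\lambda'$ with $\|\Lambda-\lambda'\one^{\mathsf T}\|^2=o(n)$. Multiplying $\one\lambda^{\mathsf T}-\lambda'\one^{\mathsf T}$ on the right by the projection orthogonal to $\one$, we see that $\lambda$ is within $o(1)$ of a multiple of $\one$. By \eqref{eq:close}, $R$ differs in measure $o(1)$ from $H$ or from $\Omega\setminus H$. Harris's inequality gives $\mu(R\cap H)\geqslant1/4-o(1)$, which excludes the second possibility. Hence $R\approx H$, and similarly $C\approx H$.
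\end{proof}

In Section~\ref{sec:comm} we need to know that, for families close to $H$, prescribing one or two lines has little effect.

\begin{corollary}\label{cor:robust}
Let $R\approx H$ and $C\approx H$ be up-sets, and let $k$ be fixed.
\begin{enumerate}
\item We have $p(R,C)=e^{-\kappa n+o(n)}$.
\item Given any values of one row and one column of $A$, the conditional probability that at most $k$ lines fail for $(R,C)$ is at most $e^{-\kappa n+o(n)}$.
\item Given that a specified row of $A$ equals a specified member of $R$, the conditional probability that $A\in N(R,C)$ is at least $e^{-\kappa n-o(n)}$. The same holds for a column and a member of $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bound in (1) is part of Theorem~\ref{thm:majority}. For the lower bound put $\eta=\max\{\mu(H\setminus R),\mu(H\setminus C),1/n\}$ and $l=\lceil n/\sqrt{\ln(1/\eta)}\,\rceil=o(n)$. The probability that $l$ or more rows of $A$ lie in $H\setminus R$ is at most $2^n\eta^l$, which decays faster than any exponential in $n$. The same is true of the columns and $H\setminus C$. Since $p(H,H)\leqslant p_{2l}(R,C)+2^{n+1}\eta^l$, Proposition~\ref{prop:lower} and Lemma~\ref{lem:fail} give (1).

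For $j\in X$ put $R^{+j}=\{x:x\cup\{j\}\in R\}$ and $R^{-j}=\{x:x\setminus\{j\}\in R\}$. These are up-sets whose membership does not depend on $x_j$, and $R^{-j}\subseteq R\subseteq R^{+j}$. We have
\[
\mu(R^{+j}\setminus R^{-j})\leqslant2\mu(R\mathbin\triangle H)+\mu(H^{+j}\setminus H^{-j})\to0,
\]
so $R^{\pm j}\approx H$. Similarly $C^{\pm i}\approx H$.

In (2), let the given lines be row $i$ and column $j$. The event in question implies that at most $k$ of the other lines fail for $(R^{+j},C^{+i})$. This latter event is independent of the two given lines, and its probability is at most $p_{k+2}(R^{+j},C^{+i})$. Now apply Lemma~\ref{lem:fail} and (1).

In (3), let the given row be row $i$. It suffices that the other rows lie in $R$ and all columns lie in $C^{-i}$. This event is independent of row $i$ and has probability at least $p(R,C^{-i})$, so (1) applies again. The statement for columns is symmetric.
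\end{proof}

\section{Commutative subsemigroups of $\B$ of maximum order}\label{sec:comm}

We now turn to arbitrary commutative subsemigroups. We first show that commutativity forces most entries of most products to agree with $\omega$, which determines the maximum order. An exchange argument then removes all the exceptions.

\begin{definition}
Let $S$ be a commutative subsemigroup of $\B$ and let $i,j\in X$. The \emph{cross} of a relation $\alpha$ at $(i,j)$ is the pair $(\alpha_{i*},\alpha_{*j})$. Let $S_{ij}$ be the set of crosses at $(i,j)$ of the members of $S$. A cross $(x,y)\in S_{ij}$ is \emph{rare} if at least one of the following holds:
\begin{enumerate}
\item $|x|<n/3$ or $|y|<n/3$;
\item there are at most $2^{2n/3}$ sets $y'$ with $(x,y')\in S_{ij}$;
\item there are at most $2^{2n/3}$ sets $x'$ with $(x',y)\in S_{ij}$.
\end{enumerate}
\end{definition}

The number of rare crosses at any one position is at most
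\begin{equation}\label{eq:rare}
2\cdot4^ne^{-n/18}+2\cdot2^{5n/3}\leqslant4^{n+1}e^{-n/18}.
\end{equation}
The next lemma is the link between commutativity and null semigroups.

\begin{lemma}\label{lem:cross}
Let $S$ be a commutative subsemigroup of $\B$ and let $\alpha,\beta\in S$. Suppose that the cross of $\alpha$ at $(i,j)$ is not rare, and that $|\beta_{i*}|\geqslant n/3$ or $|\beta_{*j}|\geqslant n/3$. Then $(i,j)\in\alpha\beta=\beta\alpha$.
\end{lemma}

\begin{proof}
Suppose not, and assume that $|\beta_{i*}|\geqslant n/3$. If $\alpha'\in S$ has the same row $i$ as $\alpha$, then $(i,j)\notin\alpha'\beta=\beta\alpha'$, and so $\alpha'_{*j}$ is disjoint from $\beta_{i*}$. This leaves at most $2^{2n/3}$ possibilities for $\alpha'_{*j}$, so the cross of $\alpha$ is rare, a contradiction. The case $|\beta_{*j}|\geqslant n/3$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:spread}
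Let $S$ be a commutative subsemigroup of $\B$ such that $|S|\geqslant\sigma_ne^{-o(n)}$. Then there exists $S_0\subseteq S$, with $|S_0|\leqslant2^{n^2-5n}$ for large $n$, such that at most $4^{-n}\sigma_ne^{o(n)}$ members of $S\setminus S_0$ have any given cross at any given position.
\end{proposition}

\begin{proof}
Let $S_0$ be the set of members of $S$ that have rare crosses at $80$ positions lying in distinct rows and distinct columns. Such a relation is determined by these positions, these crosses and its remaining $(n-80)^2$ entries. By \eqref{eq:rare},
\[
|S_0|\leqslant n^{160}\bigl(4^{n+1}e^{-n/18}\bigr)^{80}\,2^{(n-80)^2}\leqslant2^{n^2-5n}
\]
for large $n$. In particular $|S_0|\leqslant|S|/2$.

For $\alpha\in S\setminus S_0$, take a maximal set of positions, in distinct rows and columns, at which its crosses are rare. Enlarge the set of indices that occur to a set $D(\alpha)$ with $160$ elements. If $i,j\notin D(\alpha)$, then the cross of $\alpha$ at $(i,j)$ is not rare. In particular, every line of $\alpha$ with index outside $D(\alpha)$ has at least $n/3$ elements.

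By the pigeonhole principle there are a set $D$ and a subset $S'\subseteq S\setminus S_0$, with $|S'|\geqslant|S|/n^{160}$, such that $D(\alpha)=D$ for all $\alpha\in S'$. Let $R$ be the up-set generated by the rows $\alpha_{i*}$ with $\alpha\in S'$ and $i\notin D$. Let $C$ be the up-set generated by the columns $\alpha_{*j}$ with $\alpha\in S'$ and $j\notin D$. By Lemma~\ref{lem:cross}, $C\subseteq R^\perp$, and so $\mu(R)+\mu(C)\leqslant1$.

Since $|S'|\leqslant2^{n^2}\mu(R)^{n-160}$, we have $\mu(R)\geqslant1/5$ for large $n$, and likewise $\mu(C)\geqslant1/5$. Also $|S'|\leqslant2^{n^2}p_{320}(R,C)$, so Lemma~\ref{lem:fail} gives $p(R,C)\geqslant e^{-\kappa n-o(n)}$. By Theorem~\ref{thm:majority}, $R\approx H$ and $C\approx H$. Hence $R^\perp\approx H$ and $C^\perp\approx H$.

Now let $\beta\in S\setminus S_0$ and $i\notin D\cup D(\beta)$. By Lemma~\ref{lem:cross}, $(i,j)\in\beta\alpha$ for all $\alpha\in S'$ and $j\notin D$. Thus $\beta_{i*}\in C^\perp$. Symmetrically, $\beta_{*j}\in R^\perp$ for all $j\notin D\cup D(\beta)$. So at most $640$ lines of $\beta$ fail for $(C^\perp,R^\perp)$. A cross prescribes $2n-1$ entries, and the result follows from Corollary~\ref{cor:robust}(2).
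\end{proof}

This already determines the maximum order.

\begin{theorem}\label{thm:order}
The maximum order of a commutative subsemigroup of $\B$ is $2^{n^2-\rho n+o(n)}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lower}, the null semigroup $N(H,H)$ has order at least $\sigma_ne^{-o(n)}$. So Proposition~\ref{prop:spread} applies to a commutative subsemigroup $S$ of maximum order. Summing over the at most $4^n$ crosses at one position, we get $|S|\leqslant\sigma_ne^{o(n)}+2^{n^2-5n}=\sigma_ne^{o(n)}$.
\end{proof}

We come to the main theorem. In its proof we measure the failure of a semigroup to be null by a number $\zeta$. Discarding the relations responsible for the failure costs about $\zeta\sigma_ne^{-n/36}$ elements at most, but it makes room for at least about $\zeta\sigma_n$ new ones.

\begin{theorem}\label{thm:structure}
For all sufficiently large $n$, every commutative subsemigroup of $\B$ of maximum order has the form
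\[
N(R,R^\perp)\cup\{\emptyset,\id\},
\]
where $R$ is an up-set and $N(R,R^\perp)$ is a null semigroup with zero $\omega$. Moreover, $|R\mathbin\triangle H|=o(2^n)$.
\end{theorem}

\begin{proof}
Let $S$ be such a semigroup, so that $|S|=\sigma_ne^{o(n)}$. The relations $\emptyset$ and $\id$ are central in $\B$, and so they belong to $S$. Put $S^\circ=S\setminus\{\emptyset,\id\}$.

\emph{Step 1: no member of $S^\circ$ is contained in $\id$.} Such a member would be the identity on a non-empty proper subset $Y$ of $X$. A relation commuting with it contains no pair with exactly one coordinate in $Y$. There are at least $2n-2$ such pairs, so $|S|\leqslant2^{n^2-2n+2}$. For large $n$ this contradicts $\rho<2$.

\emph{Step 2: conflicts.} Let $\cZ$ be the family of sets $z\subseteq X$ that contain a row of some member of $S^\circ$ and are disjoint from a column of some member of $S^\circ$. Put $\zeta=\mu(\cZ)$. Call $\alpha\in S^\circ$ \emph{defective} if $\alpha\beta\neq\omega$ for some $\beta\in S^\circ$. If $(i,j)\notin\alpha\beta=\beta\alpha$, then $\alpha_{i*}$ is disjoint from $\beta_{*j}$, and $\beta_{i*}$ is disjoint from $\alpha_{*j}$. Hence a defective relation has a cross $(x,y)$ with $x\in\cZ$ and $-y\in\cZ$.

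We claim that $\cZ$ is empty for large $n$. Suppose instead that $\zeta\geqslant2^{-n}$ for infinitely many $n$, and consider only these $n$.

\emph{Step 3: the loss.} Take $S_0$ from Proposition~\ref{prop:spread}. By that proposition and Step 2, at most $\zeta^2\sigma_ne^{o(n)}$ members of $S^\circ\setminus S_0$ are defective. By the same proposition and \eqref{eq:rare}, at most $\sigma_ne^{-n/18+o(n)}$ of them have a rare cross. Let $T$ be the set of members of $S^\circ$ that are not defective or have no rare cross. The smaller of two numbers is at most their geometric mean, and $|S_0|\leqslant2^{n^2-5n}\leqslant\zeta\sigma_ne^{-n}$. Therefore
\begin{equation}\label{eq:loss}
|S^\circ\setminus T|\leqslant\zeta\sigma_ne^{-n/36+o(n)}.
\end{equation}

The product of any two members of $T$ is $\omega$. This is clear if one of them is not defective, and otherwise it follows from Lemma~\ref{lem:cross}. Let $R$ be the up-set generated by the rows of the members of $T$. Then $T$ is contained in the null semigroup $N=N(R,R^\perp)$. By \eqref{eq:loss} we have $|T|\geqslant\sigma_ne^{-o(n)}$, and so Theorem~\ref{thm:majority} gives $R\approx H$ and $R^\perp\approx H$.

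\emph{Step 4: the gain.} Let $z\in\cZ$. Suppose first that $z\in R$. Choose $\beta\in S^\circ$ and $j$ such that $z\cap\beta_{*j}=\emptyset$. By Step 1 there exists $(i,l)\in\beta$ with $i\neq l$. Consider the relations $\alpha\in N$ with $\alpha_{i*}=z$ and $(l,j)\in\alpha$. They satisfy $(i,j)\in\beta\alpha$ and $(i,j)\notin\alpha\beta$, so they do not belong to $S$. By Corollary~\ref{cor:robust}(3) and Harris's inequality, applied to the entries outside row $i$, there are at least $2^{-n-1}\sigma_ne^{-o(n)}$ of them.

Suppose now that $z\notin R$, so that $-z\in R^\perp$. Choose $\beta\in S^\circ$ and $i$ such that $\beta_{i*}\subseteq z$, and choose $(l,j)\in\beta$ with $l\neq j$. The relations $\alpha\in N$ with $\alpha_{*j}=-z$ and $(i,l)\in\alpha$ satisfy $(i,j)\in\alpha\beta$ and $(i,j)\notin\beta\alpha$. So they do not belong to $S$, and the same lower bound holds for their number.

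There are $2^n\zeta$ sets $z$. Each relation is counted for at most $2n$ of them, because it has only $2n$ lines. Hence
\begin{equation}\label{eq:gain}
|N\setminus S|\geqslant\zeta\sigma_ne^{-o(n)}.
\end{equation}
By \eqref{eq:loss} and \eqref{eq:gain}, $|N|\geqslant|T|+|N\setminus S|>|S^\circ|$ for large $n$. Neither $\emptyset$ nor $\id$ lies in $N$, so $N\cup\{\emptyset,\id\}$ is a commutative semigroup larger than $S$. This contradiction proves the claim.

\emph{Step 5: conclusion.} Since $\cZ$ is empty, no member of $S^\circ$ is defective. So $S^\circ\subseteq N(R,R^\perp)$, where $R$ is now the up-set generated by the rows of the members of $S^\circ$. Equality holds because $S$ has maximum order, and $R\approx H$ by Theorem~\ref{thm:majority}.
\end{proof}

Recall that the \emph{commuting graph} of a semigroup has the non-central elements as vertices, with two distinct elements adjacent when they commute. Part (2) below is the analogue for $\B$ of the main theorem of \cite{CMP24}.

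\begin{corollary}\label{cor:final}
Let $n$ be sufficiently large.
\begin{enumerate}
\item The commutative subsemigroups of $\B$ of maximum order are exactly the sets $N\cup\{\emptyset,\id\}$, where $N$ is a null subsemigroup of maximum order.
\item The commutative nilpotent subsemigroups of $\B$ of maximum order are exactly the null subsemigroups of maximum order.
\item The cliques of maximum size in the commuting graph of $\B$ are exactly the null subsemigroups of maximum order.
\end{enumerate}
All these sets have $2^{n^2-\rho n+o(n)}$ elements.
\end{corollary}

\begin{proof}
Let $c$ be the maximum order of a commutative subsemigroup. By Theorem~\ref{thm:structure} there is a null subsemigroup of order $c-2$. Let $N$ be any commutative nilpotent subsemigroup with $|N|\geqslant c-2$. Since $N$ is non-trivial, $\id\notin N$. If $\emptyset\in N$, then $\emptyset$ is the zero of $N$, so no member of $N$ contains a directed cycle. This gives $|N|\leqslant n!\,2^{n(n-1)/2}$, contrary to Theorem~\ref{thm:order}. Hence $N\cup\{\emptyset,\id\}$ is a commutative semigroup with at least $c$ elements. So $|N|=c-2$, and $N$ is null by Theorem~\ref{thm:structure}. This proves (1) and (2).

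A central relation commutes with the identity on every subset of $X$, so it is contained in $\id$. It also commutes with $\omega$, so it is $\emptyset$ or $\id$. A clique of maximum size together with the centre is the same thing as a commutative subsemigroup of maximum order, and so (3) follows from (1). The last statement follows from Theorem~\ref{thm:order}.
\end{proof}

Commutativity cannot be dropped from part (2). Consider the relations whose lines all have at least $n/3$ elements and which meet $Y\times Y'$ whenever $|Y|,|Y'|\geqslant n/3$. The product of any three of them is $\omega$, so they generate a nilpotent semigroup. By a union bound, they make up a proportion $1-o(1)$ of $\B$.

Our proofs do not give an explicit value of $n$ from which Theorem~\ref{thm:structure} holds, and they determine the optimal family $R$ only up to $o(2^n)$ sets. We conjecture that $R=H$ for all large odd $n$. If so, $N(H,H)\cup\{\emptyset,\id\}$ is then the only commutative subsemigroup of $\B$ of maximum order.

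\end{document}
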